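# Bordered masures as spaces of norms: a short proof of Charignon's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charignon attached a bordered masure to every almost split Kac–Moody group over a complete discretely valued field with perfect residue field. We give a short proof of his theorem. Parahoric subgroups are defined as stabilizers of norms on the Kac–Moody algebra. Their axioms follow from the triangular shape of parabolic subgroups, and the injection of façades becomes an inclusion of sets of norms.

## 1. Introduction

Let $K$ be a field with a non-trivial discrete valuation $\omega$ and perfect residue field. We assume that $K$ is henselian, so that $\omega$ extends uniquely to algebraic extensions. This is weaker than completeness, which is a standing hypothesis of [Ch, §5.1.2]. The terminology is recalled in §2.

**Theorem A** (Charignon [Ch, Théorème 5.5.1]). *Let $G$ be an almost split Kac–Moody group over $K$ that splits over the separable closure. Let $L/K$ be a sufficiently large finite Galois extension.*

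1. *The relative root datum of $G(K)$ has a valuation $\varphi_K$ and a good family of parahorics $Q_K$ satisfying (para 2.1⁺) for spherical facets. These define a bordered masure $\mathcal I_K$ for $G(K)$.*
2. *Let $f$ be a spherical facet of the vectorial building of $G(K)$, and let $F$ be the facet for $G(L)$ containing an open subset of $f$. Then the façade $\mathcal I_{K,f}$ injects into the façade $\mathcal I_{L,F}$ of the bordered masure of $G(L)$.*

**Previous proofs.** Masures of split groups were constructed by Gaussent and Rousseau [GR], and over arbitrary real-valued fields by Rousseau [Ro16]. These constructions pass through completions of the Kac–Moody group. So does Hébert's recent self-contained account [Hé], which uses Mathieu's completions and twisted exponentials of imaginary root vectors.

Charignon takes the split construction as given. He develops an axiomatic theory of parahorics, proves an abstract descent theorem with twelve hypotheses, and verifies them in two stages. Rousseau [Ro17] follows the same route. He also treats some non-discrete valuations and proves further geometric properties of the masure, which are not part of Theorem A and are not discussed here.

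**What is new.** We prove an elementary criterion, Theorem B: a graded representation with suitable norms yields a good family of parahorics. We apply it to the adjoint representation, once for $G(L)$ and once for $G(K)$. No completed group, previously constructed masure, enclosure or abstract descent theorem is needed. The proof gives (para 2.1⁺), (para 2.2) and the injection for non-spherical facets as well. This last point was raised as a question in [Ch, §5.6].

**What is quoted.** We use the basic structure theory of Kac–Moody groups, due to Tits and Rémy, and Bruhat–Tits theory for *finite* root systems. The facts used are stated in §2, §4 and §5.1. No lemma of [Ch] is used.

**Sources of ideas.** Viewing a building as a space of norms goes back to Goldman and Iwahori [GI]. For split reductive groups, our norms describe the Moy–Prasad filtrations [MP]. Stabilizers of lattices in representations appear as auxiliary groups in [GR, §3]. Lemma 2 is the classical Iwasawa decomposition, and the Galois action of §5.2 is that of [Ch, §5.2]. We prove both again.

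## 2. Definitions and classical facts

### 2.1. Root data

See [Ré, Chapters 1, 2, 6] or [Ro17, §1]. Let $\Phi\subset V^*$ be a real root system, possibly infinite or non-reduced, whose simple roots form a basis of $V^*$. *Facets* are the facets of the Tits cone $\mathcal T$ or of $-\mathcal T$. We write $f\le h$ for $f\subset\bar h$. Let $\Phi_f$ be the set of roots vanishing on $f$. Their common kernel is the span $\langle f\rangle$. The facet $f$ is *spherical* if $\Phi_f$ is finite.

Let $(G,(U_\alpha)_{\alpha\in\Phi},Z)$ be a generating root datum. For $1\ne u\in U_\alpha$ there are unique $u',u''\in U_{-\alpha}$ such that $m(u)=u'uu''$ permutes the root groups according to the reflection $r_\alpha$. The group $N$ is generated by $Z$ and the $m(u)$, and $N/Z$ is the Weyl group. Put
$$P(f)=\langle Z,\ U_\alpha:\alpha\ge0\text{ on }f\rangle,\qquad M(f)=\langle Z,\ U_\alpha:\alpha\in\Phi_f\rangle .$$
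Let $U(f)$ be the normal subgroup of $P(f)$ generated by the $U_\alpha$ with $\alpha>0$ on $f$. Then $P(f)=U(f)M(f)$ is the stabilizer of $f$ in the vectorial twin building. The group $M(f)$ has a root datum of type $\Phi_f$, whose group $N$ is $N(f)=N\cap P(f)$.

### 2.2. Valuations

A *valuation* is a family of maps $\varphi_\alpha:U_\alpha\to\mathbb R\cup\{\infty\}$ with the following properties. Here $U_{\alpha,\lambda}=\varphi_\alpha^{-1}[\lambda,\infty]$, $1\neq u\in U_\alpha$ and $1\ne w\in U_\beta$.

- **(V0)** $\varphi_\alpha$ takes at least three values.
- **(V1)** Each $U_{\alpha,\lambda}$ is a subgroup, and $U_{\alpha,\infty}=\{1\}$.
- **(V2)** $\varphi_{r_\alpha\beta}(m(u)wm(u)^{-1})=\varphi_\beta(w)-\beta(\alpha^\vee)\varphi_\alpha(u)$. For $z\in Z$, the number $\varphi_\alpha(zuz^{-1})-\varphi_\alpha(u)$ is independent of $u$.
- **(V3)** If $\{\alpha,\beta\}$ is prenilpotent, then $[U_{\alpha,\lambda},U_{\beta,\mu}]\subset\langle U_{i\alpha+j\beta,\,i\lambda+j\mu}: i,j\in\mathbb Z_{>0}\rangle$.
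- **(V4)** $\varphi_{2\alpha}=2\varphi_\alpha$ on $U_{2\alpha}$.
- **(V5)** $\varphi_{-\alpha}(u')=\varphi_{-\alpha}(u'')=-\varphi_\alpha(u)$.

Let $\ell_u=\alpha+\varphi_\alpha(u)$, an affine function on $V$. Put
$$D(u)=\{x\in V:\ell_u(x)\ge0\},\qquad U_\alpha(x)=U_{\alpha,-\alpha(x)}.$$
The affine action of $N$ on $V$ is characterized by its linear part, the Weyl group action, and by $nD(u)=D(nun^{-1})$. We exhibit it in both cases where it is needed. Moving the origin of $V$ replaces $\varphi$ by an equipollent valuation and changes nothing else.

### 2.3. Bordered masures

These are the definitions of [Ch, §3]. The *bordered apartment* is $A=\bigsqcup_f A_f$, where $A_f=V/\langle f\rangle$. We write $x_f$ for the class of $x$ in $A_f$. The group $N$ acts on $A$, and $N(p)$ denotes the stabilizer of $p$.

Define $U_\alpha(x_f)$ to be $U_\alpha$, $U_\alpha(x)$ or $\{1\}$ according as $\alpha$ is positive, zero or negative on $f$. Correspondingly, $\alpha(x_f)$ is $+\infty$, $\alpha(x)$ or $-\infty$. The topology of $A$ is that of convergence of all roots. For $f\le h$, taking the simple roots of a chamber $C\ge h$ as coordinates gives
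$$\overline{x_f+h}=\{(x+\xi)_e:\ \xi\in\bar h,\ f\le e\le h\}.\tag{1}$$

Let $(Q(p))_{p\in A}$ be subgroups of $G$, and put $Q(\Omega)=\bigcap_{p\in\Omega}Q(p)$. Consider the following conditions, for $p=x_f$ and $f\le h$.

- **(para 0)** $Q(p)$ lies in $P(f)$ and contains $U(f)$, $N(p)$ and all the $U_\alpha(p)$. Moreover $nQ(p)n^{-1}=Q(np)$ for $n\in N$.
- **(para inj)** $Q(p)\cap N=N(p)$.
- **(para sph)** If $f$ is spherical, $Q(p)$ is generated by $U(f)$, $N(p)$ and the $U_\alpha(p)$.
- **(para 2.2)** $NQ(p)\cap NP(h)=NQ(\{x_f,x_h\})$.
- **(para 2.1⁺)** $Q(p)\cap P(h)=Q(\overline{p+h})$.

A *good family of parahorics* satisfies the first three conditions, and the fourth for spherical $h$. Its *bordered masure* $\mathcal I$ is the quotient of $G\times A$ by the relation
$$(g,p)\sim(g',p')\iff \exists\, n\in N:\ p'=np\ \text{ and }\ g^{-1}g'n\in Q(p).$$
The *façade* $\mathcal I_f$ is the image of $P(f)\times A_f$. The other façades are the $G$-translates of these. By (para sph), spherical façades do not depend on the choice of the good family.

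### 2.4. Bruhat–Tits theory

Let $M$ have a generating valued root datum with *finite* root system, and let $\mathcal B\supset V$ be its affine building. We use three facts from [BT72, §§7.1, 7.3, 7.4].

- **(B1)** The stabilizer of $x\in V$ is $M_x=\langle N(x),U_\alpha(x):\alpha\in\Phi\rangle$, and $M=M_xNM_x$.
- **(B2)** A product $\prod u_\alpha$ over the positive non-divisible roots fixes $x$ if and only if each $u_\alpha$ lies in $U_\alpha(x)$. In particular, the fixed set in $V$ of a root element $u\ne1$ is $D(u)$.
- **(B3)** If $\emptyset\ne\Omega\subset V$ and $g\Omega\subset V$, then $g\in N\cdot\langle u:\Omega\subset D(u)\rangle$.

Now let $\mathbf M$ be a connected reductive $K$-group with maximal split torus $S$. Call a maximal $K$-torus $T\supset S$ *adapted* if it contains a maximal $K^{\rm nr}$-split torus of $\mathbf M$. Adapted tori exist [BT84, 5.1.12].

- **(B4)** Let $T$ be adapted and split by a finite Galois extension $L/K$. The relative root datum of $\mathbf M(K)$ has a valuation whose building $\mathcal B(\mathbf M,K)$ embeds $\mathbf M(K)$-equivariantly in $\mathcal B(\mathbf M,L)$. The embedding identifies the affine apartment of $S$ with the Galois-fixed part of the apartment of $T$.

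Indeed, $\mathbf M$ is quasi-split over $K'=L\cap K^{\rm nr}$ by Steinberg's theorem. So (B4) is quasi-split descent from $L$ to $K'$ [BT84, §4.2], followed by unramified descent from $K'$ to $K$ ([BT84, §5.1], or [Pr]). Our proof of Theorem A needs it only in semisimple $K$-rank at most one.

## 3. Parahorics from norms

Norms are written additively, so $v(X+Y)\ge\min(v(X),v(Y))$, and $v(X)=\infty$ only for $X=0$. A linear automorphism $g$ acts on norms by $g\cdot v=v\circ g^{-1}$.

Let $G$ have a generating valued root datum. Suppose that $G$ acts linearly on a vector space $E=\bigoplus_{\mu\in V^*}E_\mu$ over a valued field, and that each $E_\mu$ has a norm $v$. For $x\in V$ put
$$v_x\Big(\sum_\mu X_\mu\Big)=\min_\mu\big(v(X_\mu)+\mu(x)\big).$$
We assume the following for all $\alpha\in\Phi$, $n\in N$ and $x\in V$.

- **(E1)** $E_\alpha\ne0$, $\ nE_\mu=E_{n\mu}$, and $(u-1)E_\mu\subset\bigoplus_{r>0}E_{\mu+r\alpha}$ for $u\in U_\alpha$.
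- **(E2)** $n\cdot v_x=v_{nx}$, and $u\cdot v_x=v_x$ for $u\in U_\alpha(x)$.

Applying (E1) to generators shows that parabolic subgroups are triangular:
$$g\in P(f),\quad X\in E_\mu,\quad (gX)_\nu\neq0\quad\Longrightarrow\quad \nu-\mu\ge0\text{ on }f.\tag{2}$$

Let $E_f$ be the sum of the $E_\mu$ with $\mu|_f=0$. For $g\in P(f)$ and $X\in E_f$, let $\pi_f(g)X$ be the component of $gX$ in $E_f$. By (2), $\pi_f$ is a representation of $P(f)$. It is trivial on $U(f)$, and on $M(f)$ it is the restriction of the given action. Through $\pi_f$, the group $P(f)$ acts on the norms of $E_f$.

The restriction of $v_x$ to $E_f$ depends only on $p=x_f$. Call it $v_p$, and define
$$Q(p)=\{g\in P(f):\ g\cdot v_p=v_p\}.$$

**Theorem B.** *Assume (E1) and (E2).*

- *(a) $Q$ is a good family of parahorics. It satisfies (para 2.1⁺) and (para 2.2) for all facets.*
- *(b) For every $f$, the map $[g,p]\mapsto g\cdot v_p$ is a $P(f)$-equivariant injection of $\mathcal I_f$ into the set of norms on $E_f$.*
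- *(c) If $f$ is spherical and $p\in A_f$, then $Q(p)\cap M(f)$ is the stabilizer of $p$ in the affine building of $M(f)$.*

Condition (para 0) is immediate. The group $U(f)$ acts trivially on $E_f$, and $U_\alpha(x)$ preserves $v_x$. An element $n\in N$ maps $E_f$ onto $E_{nf}$, intertwines $\pi_f$ with $\pi_{nf}$, and sends $v_p$ to $v_{np}$. The rest depends on three lemmas.

**Lemma 1.** *Let $C\ge f$ be a chamber, $u\in U(C)$ and $p,p'\in A_f$. If $u\cdot v_p=v_{p'}$, then $p=p'$.*

*Proof.* Let $\alpha\in\Phi_f$ and $0\ne X\in E_\alpha$. The group $U(C)$ is generated by the $U_\beta$ with $\beta>0$ on $C$. So, by (E1), the component of $\pi_f(u)X$ in $E_\alpha$ is $X$. Hence
$$v_p(X)=v_{p'}(\pi_f(u)X)\le v_{p'}(X),$$
that is, $\alpha(p)\le\alpha(p')$. The same holds for $-\alpha$, and $\Phi_f$ separates the points of $A_f$. ∎

Taking $u=1$ shows that $p\mapsto v_p$ is injective on $A_f$. In particular $x\mapsto v_x$ is injective on $V$.

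**Lemma 2.** *Let $C\ge h$ be a chamber, $x\in V$ and $R=\langle U_\alpha(x):\alpha\in\Phi_h\rangle$. Then $P(h)=U(C)\,N(h)\,R$.*

*Proof.* Work in the vectorial building of the sign of $C$, with standard apartment $\Sigma$. We claim that $R$ can move any chamber $C'\ge h$ into $\Sigma$. Take a gallery $C_0,\dots,C_d=C'$ of chambers $\ge h$, with $C_0$ in $\Sigma$. As $R$ fixes $h$, induction on $d$ reduces the claim to moving $C_1$ into $\Sigma$.

Suppose that $C_1$ is not in $\Sigma$. The panel shared by $C_0$ and $C_1$ lies in the wall of a non-divisible root $\alpha\in\Phi_h$ that is positive on $C_0$. By the Moufang property, $C_1=u\,r_\alpha C_0$ for some $1\ne u\in U_\alpha$. Write $m(u)=u'uu''$. Since $u''$ fixes $r_\alpha C_0$, we have
$$u'C_1=m(u)\,r_\alpha C_0=C_0 .$$
So both $u^{-1}$ and $u'$ move $C_1$ into $\Sigma$. By (V5), $\ell_{u'}=-\ell_u$, so one of them lies in $R$. This proves the claim.

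For $g\in P(h)$, choose $k\in R$ and $n\in N$ with $kg^{-1}C=n^{-1}C$. Then $gk^{-1}n^{-1}\in P(C)=U(C)Z$. Thus $g\in U(C)NR$. The factor in $N$ lies in $P(h)$, because $g$ and the other two factors do. ∎

**Lemma 3.** *Let $f\le h$, $g\in P(h)$ and $p,p'\in A_f$. If $g\cdot v_p=v_{p'}$, there is $n\in N(h)$ with $np=p'$ and $n^{-1}g\in Q(p)$.*

*Proof.* Write $p=x_f$, and write $g=unk$ as in Lemma 2. Since $k\in Q(p)$, we get $u\cdot v_{np}=v_{p'}$. Lemma 1 gives $np=p'$. Hence $n^{-1}g$ fixes $v_p$. ∎

**Proof of Theorem B.** Let $p=x_f$ and $f\le h$.

*(para inj).* If $n\in N\cap Q(p)$, then $n\in N(f)$ and $v_{np}=v_p$. So $np=p$.

*(c) and (para sph).* Let $f$ be spherical and put $M=M(f)$. By (para 0), $Q(p)$ contains $M_p$. By (B1), $M=M_pN(f)M_p$. So (para inj) gives $Q(p)\cap M=M_p$, and therefore $Q(p)=U(f)M_p$.

*(para 2.1⁺).* By the ultrametric inequality, an element $g\in P(f)$ lies in $Q(x_f)$ if and only if
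$$v\big((g^{\pm1}X)_\nu\big)+(\nu-\mu)(x)\ \ge\ v(X)\quad\text{for all }\mu,\nu\text{ vanishing on }f\text{ and all }X\in E_\mu.\tag{3}$$
Let $g\in Q(p)\cap P(h)$. By (2), only pairs with $\nu-\mu\ge0$ on $h$ impose a condition. So (3) remains true when $x$ is replaced by $x+\xi$ with $\xi\in\bar h$. If $f\le e\le h$, then $g\in P(e)$, and replacing $f$ by $e$ only removes inequalities from (3). By (1), $g\in Q(\overline{p+h})$.

Conversely, $\overline{p+h}$ contains $x_f$ and $x_h$, and $Q(x_h)\subset P(h)$. Thus
$$Q(p)\cap P(h)=Q(\overline{p+h})=Q(\{x_f,x_h\}).\tag{4}$$

*(para 2.2).* Let $g\in NQ(p)\cap NP(h)$. After multiplying on the left by an element of $N$, we may assume $g\in P(h)$. Write $g=n_0q$ with $n_0\in N$ and $q\in Q(p)$. Then $n_0\in N(f)$ and $g\cdot v_p=v_{n_0p}$. By Lemma 3, $g\in N\,(Q(p)\cap P(h))$. Now (4) gives the required inclusion, and also the reverse one.

*(b).* Let $g,g'\in P(f)$ and $p,p'\in A_f$. If $(g,p)\sim(g',p')$ by means of $n$, then $n\in N(f)$ and $g'\cdot v_{p'}=g'n\cdot v_p=g\cdot v_p$. The converse is Lemma 3 with $h=f$, applied to $g'^{-1}g$. ∎

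## 4. Split groups

Let $G$ be a split Kac–Moody group over a non-trivially valued field $(L,\omega)$. Denote its maximal torus by $T$, its real roots by $\Phi\subset V^*$, and its root groups by $U_\alpha=x_\alpha(L)$. We recall some standard facts from [Ti87], [Ré, Chapters 7–9] and [Ro06, §§1–2].

The defining relations of $G$ show that $\varphi_\alpha(x_\alpha(t))=\omega(t)$ is a valuation. The group $N$ is generated by $T(L)$ and the elements $s_\alpha=m(x_\alpha(1))$, which are products of elements $x_{\pm\alpha}(\pm1)$. On $V$, the element $s_\alpha$ acts as $r_\alpha$. An element $t\in T(L)$ acts as the translation by the vector $\tau_t$ with $\alpha(\tau_t)=-\omega(\alpha(t))$ for all $\alpha$.

The Kac–Moody algebra has a $\mathbb Z$-form graded by the root lattice, whose pieces are free of finite rank. Let $\mathfrak g=\bigoplus_\beta\mathfrak g_\beta$ be its extension to $L$. Each weight $\beta$ is zero or a real or imaginary root, so it has constant sign on every facet. In the adjoint representation,
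$$x_\alpha(t)\ \text{ acts as }\ \sum_{k\ge0}t^k\,\frac{(\operatorname{ad}e_\alpha)^k}{k!},$$
where the $k$-th divided power preserves the $\mathbb Z$-form and has degree $k\alpha$. An element $t\in T(L)$ acts on $\mathfrak g_\beta$ by $\beta(t)$, and $s_\alpha\mathfrak g_\beta=\mathfrak g_{r_\alpha\beta}$. Hence (E1) holds for $E=\mathfrak g$.

For $X\in\mathfrak g_\beta$, let $v(X)$ be the least valuation of its coordinates in a $\mathbb Z$-basis. The $k$-th term of the sum above raises $v_x$ by at least $k(\omega(t)+\alpha(x))$. So elements of $U_\alpha(x)$ do not decrease $v_x$. As they form a group, they preserve it.

In particular $s_\alpha$ preserves $v_0$. Since it permutes the $\mathfrak g_\beta$ according to $r_\alpha$, it sends $v_x$ to $v_{r_\alpha x}$. Finally $t\cdot v_x=v_{x+\tau_t}$ for $t\in T(L)$. This proves (E2).

Theorem B now gives a good family $Q_L$ and the bordered masure $\mathcal I_L$ of $G(L)$.

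We need one more consequence of the commutator relations. A closed set $\Psi\subset\Phi$ is *nilpotent* if it is positive on some chamber of $\mathcal T$ and on some chamber of $-\mathcal T$.

- **(N)** If $\Psi$ is nilpotent, the product map on $\prod_{\alpha\in\Psi}U_\alpha$ is injective for any order, and its image is a subgroup $U_\Psi$. The set $U_\Psi(x)=\prod_{\alpha\in\Psi}U_\alpha(x)$ is a subgroup. Both subgroups are independent of the order.

## 5. Almost split groups

### 5.1. The relative root datum

Let $G$ be as in Theorem A. Let $S$ be a maximal $K$-split torus, and let $\mathbf Z$ be the fixer of its vectorial $K$-apartment. This is a connected reductive $K$-group in which $S$ is central. Choose an adapted maximal $K$-torus $T$ of $\mathbf Z$. It is a maximal torus of $G$.

Let $L/K$ be any finite Galois extension splitting $G$ and $T$, with Galois group $\Gamma$. The notation of §4 refers to $G(L)$ and $T$. Rémy's theory ([Ré, Chapters 11–12], see also [Ro17, §2]) provides the following facts, none of which involves $\omega$.

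- **(R1)** $\Gamma$ acts on $G(L)$, with fixed group $G(K)$, and preserves $T(L)$. It acts linearly on $V$, preserving $\Phi$ and $\mathcal T$. There are constants $k_{\sigma,\alpha}\in L^\times$ with $\sigma(x_\alpha(t))=x_{\sigma\alpha}(k_{\sigma,\alpha}\sigma(t))$.

- **(R2)** The $K$-apartment $V^\Gamma\cap\mathcal T$ meets the interior $\mathcal T^\circ$ of $\mathcal T$. It is fixed pointwise by $\mathbf Z(L)$, which is generated by $T(L)$ and the $U_\alpha$ with $\alpha|_{V^\Gamma}=0$.

- **(R3)** Let $\Phi_K$ consist of the non-zero restrictions $a=\alpha|_{V^\Gamma}$ whose kernel meets $\mathcal T^\circ$. It is a root system as in §2.1 on $V_K=V^\Gamma/V_0$, where $V_0=\bigcap_a\ker a$. Put
$$\Psi_a=\{\alpha\in\Phi:\alpha|_{V^\Gamma}\in\{a,2a\}\},\qquad U_a=(U_{\Psi_a})^\Gamma .$$
The sets $\Psi_a$ are nilpotent, and $(G(K),(U_a),\mathbf Z(K))$ is a generating root datum. Its group $N_K$ stabilizes the $K$-apartment. It acts there by linear maps of $V^\Gamma$ that induce the Weyl group action on $V_K$. Viewed in $V^\Gamma$, positive relative chambers meet $\mathcal T$ and negative ones meet $-\mathcal T$.

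- **(R4)** Let $F$ be a spherical facet of $V$ meeting $V^\Gamma$. Then $M(F)=\mathbf M_F(L)$ for a connected reductive $K$-subgroup $\mathbf M_F$. In it, $S$ is a maximal split torus with centralizer $\mathbf Z$. Its relative root groups are the $U_a$ with $a$ vanishing on $F\cap V^\Gamma$.

By the definition of $\Phi_K$, every relative root occurs in some $\mathbf M_F$. Moreover, **$T$ is adapted in every $\mathbf M_F$**: a torus of $\mathbf M_F$ containing the maximal $K^{\rm nr}$-split subtorus of $T$ centralizes $S$, so it lies in $\mathbf Z$. Thus (B4) applies to all these groups with the same torus.

### 5.2. A Galois-invariant origin

Fix $\sigma\in\Gamma$. By (R1) and the $\Gamma$-invariance of $\omega$, the number $c_\alpha=\varphi_{\sigma\alpha}(\sigma u)-\varphi_\alpha(u)$ does not depend on $1\ne u\in U_\alpha$. Since $\sigma(m(u))=m(\sigma u)$, axiom (V2) gives
$$c_{r_\alpha\beta}=c_\beta-\beta(\alpha^\vee)c_\alpha .$$
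Every root is obtained from a simple root by simple reflections, so $\alpha\mapsto c_\alpha$ is the restriction of a linear form. Hence there is a unique affine map of $V$, with linear part $\sigma$, that sends each $D(u)$ to $D(\sigma u)$. By uniqueness, these maps combine with the action of $N$ to give an action of $N\rtimes\Gamma$.

The finite group $\Gamma$ fixes a point $x_0$. We take it as the origin, replacing $\varphi_\alpha$ by $\varphi_\alpha+\alpha(x_0)$ and $v$ by $v_{x_0}$. From now on the affine action of $\Gamma$ is its linear action, and $\varphi$ is $\Gamma$-invariant.

For $F$ as in (R4), averaging over $\Gamma$ shows that $V^\Gamma$ maps onto $A_F^\Gamma$. By (B4), $A_F^\Gamma$ is the apartment of $S$ in $\mathcal B(\mathbf M_F,K)\subset\mathcal B(\mathbf M_F,L)$.

### 5.3. The action of $G(K)$ on the norms

Let $a\in\Phi_K$. For $\alpha\in\Psi_a$ write $\alpha|_{V^\Gamma}=j_\alpha a$. For $u=\prod_{\alpha\in\Psi_a}u_\alpha\in U_a$ define
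$$\varphi_a(u)=\min_{\alpha\in\Psi_a}\ \varphi_\alpha(u_\alpha)/j_\alpha,\qquad \ell_u=a+\varphi_a(u).$$
Thus, for $x\in V^\Gamma$,
$$\ell_u(x)\ge0\iff u\in U_{\Psi_a}(x).\tag{5}$$

**Lemma 4.** *For $u\in U_a$ and $x\in V^\Gamma$, we have $u\cdot v_x=v_x$ if and only if $\ell_u(x)\ge0$. For each $F$ as in (R4), the maps $\varphi_a$ attached to the relative roots of $\mathbf M_F$ form a valuation defining $\mathcal B(\mathbf M_F,K)$.*

*Proof.* Let $a$ be a relative root of $\mathbf M_F$. We have the implications
$$\ell_u(x)\ge0\ \Longrightarrow\ u\cdot v_x=v_x\ \Longrightarrow\ u\text{ fixes }x_F\text{ in }\mathcal B(\mathbf M_F,L)\ \Longrightarrow\ \ell_u(x)\ge0 .$$
The first follows from (5) and (E2) for $G(L)$. For the second, restrict the norm to $\mathfrak g_F$ and apply Theorem B(c). The third follows from (B2) and (5).

This proves the first assertion. It also shows that the fixed set of $u$ in the apartment $A_F^\Gamma$ of $\mathcal B(\mathbf M_F,K)$ is $\{a+\varphi_a(u)\ge0\}$. By (B2) for that building, the $\varphi_a$ form its valuation based at $0_F$. ∎

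**Lemma 5.** *The group $N_K$ acts affinely on $V^\Gamma$, with linear part as in (R3), in such a way that $n\cdot v_x=v_{nx}$. It permutes the spaces $\mathfrak g_{[\mu]}=\bigoplus_{\beta|_{V^\Gamma}=\mu}\mathfrak g_\beta$ according to this linear part.*

*Proof.* Since $x\mapsto v_x$ is injective, it suffices to construct a suitable affine map for each generator $n$ of $N_K$. So let $n$ lie in $\mathbf Z(K)$ or be some $m(u)$. Then $n$ belongs to some $\mathbf M_F(K)$ and stabilizes the apartment $A_F^\Gamma$.

Apply (B3) in $\mathcal B(\mathbf M_F,L)$ to the linear subspace $\Omega=A_F^\Gamma$. A half-space $D(u)$ contains $\Omega$ only if its root $\alpha$ vanishes on $\Omega$ and $\varphi_\alpha(u)\ge0$. Therefore
$$n=n'z,\qquad n'\in N,\qquad z\in J:=\langle U_{\alpha,0}:\alpha|_{V^\Gamma}=0\rangle .$$
The group $J$ is $\Gamma$-stable. It preserves each $\mathfrak g_{[\mu]}$, and each $v_x$ with $x\in V^\Gamma$. So $n\cdot v_x=v_{n'x}$ for $x\in V^\Gamma$.

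For $\sigma\in\Gamma$ we also have $n=\sigma(n)=\sigma(n')\sigma(z)$, whence $n\cdot v_x=v_{\sigma(n')x}$. By injectivity,
$$n'x=\sigma(n')x=\sigma(n'x).$$
Thus $n'$ preserves $V^\Gamma$, and we let $n$ act there as $n'$.

By (R2), $z$ fixes the vectorial $K$-apartment, which spans $V^\Gamma$. So the linear part of $n'$ on $V^\Gamma$ is the action of $n$ in (R3). The last assertion follows from $n'\mathfrak g_\beta=\mathfrak g_{n'\beta}$. ∎

**Lemma 6.** *The family $\varphi_K=(\varphi_a)_{a\in\Phi_K}$ is a valuation. The associated action of $N_K$ on $V_K$ is induced by that of Lemma 5.*

*Proof.* Lemma 4 gives (V0), (V1), (V4) and (V5), as well as (V3) for proportional roots.

*(V2).* Let $1\neq w\in U_b$ and $n\in N_K$. By Lemmas 4 and 5, the affine functions $\ell_{nwn^{-1}}$ and $\ell_w\circ n^{-1}$ define the same half-space. They have the same linear part, so
$$\ell_{nwn^{-1}}=\ell_w\circ n^{-1}.\tag{6}$$
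This is the property that characterizes the action of $N_K$. The group $\mathbf Z(K)$ acts by translations, so (6) gives the second half of (V2).

Let $1\ne u\in U_a$ and $\ell_u(x)=0$. By (V5) and Lemma 4, the three factors of $m(u)=u'uu''$ fix $v_x$. Hence $m(u)$ fixes $x$. It therefore acts on $V_K$ as the reflection $x\mapsto x-\ell_u(x)a^\vee$, and (6) becomes
$$\ell_{m(u)wm(u)^{-1}}=\ell_w-b(a^\vee)\,\ell_u .$$
Evaluating at $0$ gives the first half of (V2).

*(V3).* Let $\{a,b\}$ be prenilpotent and linearly independent, and let $u\in U_{a,\lambda}$, $w\in U_{b,\mu}$. Choose $x\in V^\Gamma$ with $a(x)=-\lambda$ and $b(x)=-\mu$.

Let $\Psi\subset\Phi$ consist of the roots whose restriction is a non-zero element of $\mathbb R_{\ge0}a+\mathbb R_{\ge0}b$. This set is closed. By prenilpotence and (R3), it is positive at a point of $\mathcal T$ and at a point of $-\mathcal T$. It is then positive on any chamber whose closure contains one of these points, so it is nilpotent.

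By (5), $u$ and $w$ lie in the group $U_\Psi(x)$. Hence so does $[u,w]$. On the other hand, the commutator axiom of the relative root datum gives $[u,w]=\prod_c u_c$ with $u_c\in U_c$. Here $c$ runs over pairwise non-proportional roots $ia+jb$ with $i,j\in\mathbb Z_{>0}$; when both $c$ and $2c$ occur, we absorb $U_{2c}$ into $U_c$.

The sets $\Psi_c$ are disjoint subsets of $\Psi$. Uniqueness in (N) therefore forces $u_c\in U_{\Psi_c}(x)$. By (5), $\varphi_c(u_c)\ge-c(x)=i\lambda+j\mu$. ∎

### 5.4. Proof of Theorem A

*Part 1.* Let $E$ be the sum of the spaces $E_\mu=\mathfrak g_{[\mu]}$ with $\mu|_{V_0}=0$. It is graded by $V_K^*$, and we give each $E_\mu$ the norm $v_0$. For $x\in V^\Gamma$, the norm that §3 attaches to the image of $x$ in $V_K$ is then the restriction of $v_x$ to $E$.

Each $E_a$ contains some $\mathfrak g_\alpha\neq0$. Lemma 5 and the inclusions $U_a\subset U_{\Psi_a}$ show that $E$ is stable under $G(K)$ and satisfies the rest of (E1). Lemmas 4 and 5 give (E2).

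Apply Theorem B to the valuation $\varphi_K$ of Lemma 6. We obtain a good family $Q_K$ satisfying (para 2.1⁺) for all facets, and hence the bordered masure $\mathcal I_K$.

*Part 2.* We need not assume that $f$ is spherical. After translating by $G(K)$, we may view $f$ as a $V_0$-stable cone in $V^\Gamma$, and $F$ as a facet of $V$ containing a non-empty open subset of $f$. Then $\langle f\rangle\subset\langle F\rangle$.

Every weight of $\mathfrak g$ has constant sign on $F$. So it vanishes on $f$ if and only if it vanishes on $F$, and thus $E_f=\mathfrak g_F$. For the same reason, a root that is non-negative on $f$ is non-negative on $F$. So the generators of the relative parabolic subgroup $P_K(f)$ lie in $P(F)$.

The representations $\pi_f$ and $\pi_F$ agree on $P_K(f)$, since both are the adjoint action followed by projection to $\mathfrak g_F$. Theorem B(b) therefore identifies both façades with sets of norms on the same space, and
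$$\mathcal I_{K,f}\ =\ P_K(f)\cdot\{v_x|_{\mathfrak g_F}:x\in V^\Gamma\}\ \subset\ P(F)\cdot\{v_x|_{\mathfrak g_F}:x\in V\}\ =\ \mathcal I_{L,F}.$$
This is the required injection $[g,x_f]\mapsto[g,x_F]$. It is $P_K(f)$-equivariant. ∎

**Remark.** We enlarged $L$ in §5.1, as is also done in [Ch, §5.1.2]. For spherical facets this loses nothing. By Theorem B(c) and Lemma 4, $\mathcal I_{K,f}$ is $\mathcal B(\mathbf M_F,K)$. If $L_0$ is any finite Galois extension splitting $G$, then $F$ and $-F$ lie in a twin apartment of $G(L_0)$, so $\mathcal I_{L_0,F}$ is $\mathcal B(\mathbf M_F,L_0)$. The first building injects into the second by [Ti79, §2.6].
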